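\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tw}{\tilde w}

\begin{document}

\title{Critical stability index for resonant activation in L\'evy baths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the escape of an overdamped particle over a dichotomously
fluctuating barrier under L\'evy noise. For high barriers of general monotone shape
we derive the asymptotic form of the mean first passage time, uniformly in the
switching rate. It gives a sharp criterion for resonant activation (RA), the resonant
rate and the depth of the minimum. For two high linear barriers and stable noise, RA
occurs above a critical stability index $\alpha_c\in(0.54,0.55)$ and is absent below
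it. This index does not depend on the skewness $\beta>-1$, the noise scale or the
ratio of the heights. Without any limit, we prove that Cauchy noise produces RA for
every pair of distinct slopes, and that L\'evy--Smirnoff noise does so for every
on--off barrier. RA is therefore present in several setups where simulations have not
detected it.
\end{abstract}

\maketitle

\section{Introduction}

The Langevin equation replaces the many degrees of freedom of a bath by a random
force. Near equilibrium this force is Gaussian. A particle then leaves a potential
well by accumulating small kicks, at a rate that is exponentially small in the barrier
height. A bath far from equilibrium may instead deliver kicks with a power-law
distribution, and the natural model of the force is a L\'evy stable noise of index
$\alpha<2$. At weak noise the particle then escapes by one long jump. To leading order
the rate depends on the width of the barrier and not on its height
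\cite{ditlevsen,chechkin,imkeller}.

This difference matters for resonant activation (RA), the minimum of the mean first
passage time (MFPT) as a function of the rate at which a barrier fluctuates. Doering
and Gadoua \cite{doering} found the effect for a linear barrier switching between two
slopes, and Bogu\~n\'a \textit{et al.} \cite{boguna} analyzed that model further. For
Gaussian noise RA is known to be typical \cite{pechukas}, and it can be detected from
the slow and fast switching limits \cite{iwaniszewski}. For L\'evy noise the
leading-order rate does not feel the switching at all, so it cannot decide whether RA
survives.

Dybiec and Gudowska-Nowak \cite{dgn} addressed this question by simulation. They used
Cauchy and L\'evy--Smirnoff noises and the slopes $(H_+,H_-)=(8,-8)$, $(8,0)$ and
$(8,4)$. A minimum appeared only for the first pair, and they concluded that with these
noises RA requires switching between a barrier and a well. Later simulations over a
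range of stable noises \cite{dgn2,dgn3,dgn4} indicated that RA fades as $\alpha$
decreases, and that for skewed noise it disappears and reappears. On the analytical
side, occupation measures are known for reflected stable processes without a force
\cite{kw} and for processes with one-sided jumps, both static \cite{pistorius} and
Markov modulated \cite{ivanovs}. These works do not consider RA.

In this paper we determine when RA occurs. For high barriers we obtain the whole
resonance curve, Eq.~(\ref{main}), for a class of noises that contains every
non-Gaussian stable noise with upward jumps. The curve reduces the question to a
comparison of two integrals. For linear barriers the comparison gives a single critical
index $\alpha_c\approx0.54$, with no reentrance. We also treat the noises of
Ref.~\cite{dgn} at arbitrary intensity. Of the four combinations of noise and barrier
in which that work found no RA, we prove that three have it.

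Sections II and III define the model and the noises, and Section IV gives two exact
identities. The resonance curve is stated in Section V and derived in Section VI.
Section VII applies it to stable noises and Section VIII interprets it. The Cauchy and
L\'evy--Smirnoff cases are treated in Section IX, which is followed by a summary.

\section{Model system}

An overdamped particle moves between a reflecting wall at $x=0$ and an absorbing
boundary at $x=1$ according to
\be
dx=-V'_{\eta(t)}(x)\,dt+dL(t)+dK(t).
\label{lang}
\ee
Here $L$ is a L\'evy process and $\eta=\pm1$ is an independent Markov process that
flips at rate $\gamma\ge0$. The forces $V'_\pm$ are Lipschitz on $[0,1]$. The linear
model of Refs.~\cite{doering,dgn} is $V_\pm=H_\pm x$.

The term $K$ describes the wall by the Skorokhod rule. It is nondecreasing, keeps
$x\ge0$, and grows only at times when $x(t)=0$. A jump that would cross the wall thus
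ends at $x=0$. The particle is absorbed at $\tau=\inf\{t:x(t)>1\}$.

Let $T_i(x_0;\gamma)$ be the mean of $\tau$ for $x(0)=x_0$ and $\eta(0)=i$. The MFPT is
\be
T(\gamma)=\tfrac12\left[T_+(0;\gamma)+T_-(0;\gamma)\right].
\ee
We say that RA occurs if some finite switching rate gives faster escape than both
extremes,
\be
\inf_{\gamma>0}T(\gamma)<\min\{T(0),T(\infty)\},
\qquad T(\infty)=\liminf_{\gamma\to\infty}T(\gamma).
\label{ra}
\ee

\section{L\'evy type noises}

We take $L$ without a Gaussian part, with generator
\be
\cL f(x)=vf'(x)+\int\left[f(x+z)-f(x)-zf'(x)\mathbf 1_{|z|\le1}\right]n(z)\,dz .
\ee
The drift $v$ is arbitrary. For some $\alpha\in(0,2)$ the jump density satisfies
\be
n(z)\le C|z|^{-1-\alpha},\qquad n(z)>0\ \text{ for } z>0 .
\label{class}
\ee
This covers the stable noises with $0<\alpha<2$, skewness $\beta>-1$ and any scale
$\sigma$ and location $\mu$, as well as their exponentially tempered versions.

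The results for high barriers involve the noise only through its upward tail,
\be
N(x)=\int_x^\infty n(z)\,dz,\qquad \lambda=N(1),\qquad
w(x)=\frac{N(x)}{\lambda}-1,\qquad \tw(x)=w(1-x).
\ee
For stable noise $w(x)=x^{-\alpha}-1$. A jump longer than $1$ always causes
absorption. Hence $\tau$ is bounded by an exponential time of rate $\lambda$, and
$T_i\le1/\lambda$.

For a pair of functions $f=(f_+,f_-)$ define
\be
G_{x_0,i}[f]=\EE_{x_0,i}\int_0^\tau f_{\eta(t)}(x(t))\,dt,\qquad
(\cA f)_j=\cL f_j-V_j'f_j'+\gamma(f_{-j}-f_j).
\ee
We drop the indices of $G$ when they are clear. Two standard formulas will be used.
Suppose that $f_\pm$ are bounded, constant on $(-\infty,0]$, and have near $[0,1]$ a
H\"older derivative of order greater than $\max(\alpha-1,0)$. Then Dynkin's formula
holds,
\be
\EE f_{\eta(\tau)}(x(\tau))-f_i(x_0)=G[\cA f].
\label{dynkin}
\ee
It follows from It\^o's formula by mollification. The wall contributes nothing because
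$f$ is constant to its left. Counting the jumps that leave the interval gives the
compensation formula
\be
\EE\left[f_{\eta(\tau)}(x(\tau));\,x(\tau)>1\right]
=G\Big[\int_{z>1-x}f(x+z)\,n(z)\,dz\Big].
\label{jump}
\ee

\section{Occupation times and slow switching}

Let $\rho_\pm(dx)$ be the mean time spent in $dx$ before absorption by a particle that
starts at $0$ in the frozen potential $V_\pm$. Put
\be
\nu=\rho_+-\rho_-,\qquad d_\gamma(x)=T_+(x;\gamma)-T_-(x;\gamma),
\ee
and write $\nu[f]=\int f\,d\nu$.

Let $\cR_i^\gamma$ be the resolvent of the absorbed motion in $V_i$. Conditioning on
the first flip gives $T_i=\cR_i^\gamma(1+\gamma T_{-i})$. The supremum norm of
$\gamma\cR_i^\gamma$ is at most $\gamma/(\gamma+\lambda)<1$, so $T_i$ is continuous in
$\gamma$, uniformly in $x$. The resolvent equation
$\cR_i^\gamma=\cR_i^0-\gamma\cR_i^0\cR_i^\gamma$ turns the relation into
$T_\pm(\cdot\,;\gamma)=T_\pm(\cdot\,;0)\mp\gamma\cR_\pm^0d_\gamma$. Averaging at $x=0$
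yields the first identity,
\be
T(\gamma)-T(0)=-\frac\gamma2\,\nu[d_\gamma].
\label{exact}
\ee

The second identity is a form of Siegmund duality \cite{siegmund}, which we prove by
time reversal as in risk theory \cite{asmussen}. Let $G^*$ refer to the mirror system,
in which $V'_\pm(x)$ is replaced by $V'_\pm(1-x)$ and the noise is unchanged. Then
\be
T_i(x_0;\gamma)=\sum_{j=\pm}G^*_{0,j}\left[\mathbf 1_{\{x\le1-x_0,\ \eta=i\}}\right].
\label{dual}
\ee

To see this, fix $t$ and $y_0\in[0,1]$. Consider the event that the path started at
$x_0$ stays in $[0,1]$ up to time $t$ and has $x(t)\le1-y_0$. This event occurs if and
only if there is a right-continuous path $Z:[0,t]\to[0,1]$ such that
\be
Z(0)\ge x_0,\qquad Z(t)\le1-y_0,\qquad
Z(u)-L(u)+\int_0^uV'_\eta(Z)\,du'\ \text{ is nondecreasing}.
\label{path}
\ee
If the event occurs, take $Z=x$. Conversely, given $Z$, the term $K$ cannot grow while
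$x>Z\ge0$. Hence $(x-Z)^+(u)\le C\int_0^u(x-Z)^+du'$, and Gronwall's lemma gives
$x\le Z$.

Now replace $Z(u)$, $L(u)$ and $\eta(u)$ by the right-continuous versions of
$1-Z(t-u)$, $L(t)-L(t-u)$ and $\eta(t-u)$. This turns (\ref{path}) into the same
condition for the mirror system, with $x_0$ and $y_0$ exchanged. For stationary $\eta$
it preserves the law of $(L,\eta)$ and exchanges $\eta(0)$ with $\eta(t)$. Setting
$y_0=0$ and integrating over $t$ gives (\ref{dual}).

A linear model is its own mirror, so in that case $T_\pm(x;0)=\rho_\pm([0,1-x])$.
Equation (\ref{exact}) then gives the initial slope of the MFPT,
\be
T'(0)=-\tfrac12Q,\qquad Q=\iint_{x+y\le1}\nu(dx)\,\nu(dy).
\label{slope}
\ee

\section{Escape over high barriers}

Let
\be
V'_\pm(x)=Hb_\pm(x),\qquad H\to\infty,
\ee
where $b_\pm$ are fixed, strictly positive, Lipschitz functions on $[0,1]$ and
$b_+\not\equiv b_-$. After a rescaling of time this is also the weak noise limit at
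fixed barriers. Define
\be
\Delta=\frac1{b_-}-\frac1{b_+},\qquad S=\frac1{b_-}+\frac1{b_+},\qquad
k_s(x)=\int_0^x e^{-s\int_y^xS}\,\Delta(y)\tw(y)\,dy,
\ee
and
\be
c=\int_0^1\Delta\,w\,\tw\,dx,\qquad m(s)=\int_0^1\Delta\,w\,k_s\,dx,\qquad m_0=m(0).
\label{cm}
\ee
Fix $a\in(1,2)$ with $a\ge\alpha$. By (\ref{class}), $w\le Cx^{-a}(1-x)$ and
$|k_s|\le Cx^2(1-x)^{1-a}$ for all $s\ge0$. The integrals therefore converge and $m(s)$
is continuous.

The main result is the following. \emph{For every noise satisfying (\ref{class}),}
\be
T(\gamma)-T(0)=\frac{\gamma}{2H^2}
\left[(1+o(1))\,m\!\left(\frac\gamma H\right)-\frac{c^2\lambda}{\lambda+2\gamma}\right],
\label{main}
\ee
\emph{where $o(1)\to0$ as $H\to\infty$, uniformly in $\gamma\in(0,\infty)$. Moreover
$m_0>0$, and for all sufficiently large $H$ the following holds.}

\emph{(i) If $c^2<m_0$, then $T(\gamma)>T(0)$ for every $\gamma>0$, and there is no RA.}

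\emph{(ii) If $c^2>m_0$, then RA occurs. Every minimizing rate $\gamma_{\rm res}$
satisfies}
\be
\gamma_{\rm res}\to\frac\lambda2\left(\frac{|c|}{\sqrt{m_0}}-1\right),\qquad
H^2\left[T(0)-T(\gamma_{\rm res})\right]\to\frac\lambda4\left(|c|-\sqrt{m_0}\right)^2 .
\label{res}
\ee

Equation (\ref{main}) is derived in the next section. Here we bound $m(s)$ from below
and deduce (i) and (ii).

The ratio $R=w/\tw$ has $R'<0$ almost everywhere. Since $k_s'=\Delta\tw-sSk_s$, we have
$\Delta w=R(k_s'+sSk_s)$. Integration by parts gives
\be
m(s)=\int_0^1\left(sSR-\tfrac12R'\right)k_s^2\,dx>0 .
\label{mpos}
\ee
The boundary terms vanish because $|k_s|\le C\tw$, so that
$Rk_s^2\le Cw|k_s|\le C[x(1-x)]^{2-a}$. As $s\to\infty$, $sk_s\to\Delta\tw/S$
pointwise. Fatou's lemma in (\ref{mpos}) then gives
$\liminf sm(s)\ge\int\Delta^2w\tw/S>0$. Thus, for some $\kappa_0>0$,
\be
m(s)\ge\frac{\kappa_0}{1+s}\qquad(s\ge0).
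\label{mlow}
\ee

Suppose $c^2<m_0$, and write $s=\gamma/H$. Choose $s_0>0$ such that
$m(s)>(m_0+c^2)/2$ on $[0,s_0]$. For large $H$ the bracket in (\ref{main}) is positive
on this interval. For $s\ge s_0$ its second term is at most $c^2\lambda/(2sH)$, which
is $o(1)m(s)$ by (\ref{mlow}). This proves (i).

Suppose $c^2>m_0$. We have $\gamma m(\gamma/H)\ge\frac12\kappa_0\min(\gamma,H)$, while
$\gamma c^2\lambda/(\lambda+2\gamma)\le c^2\lambda/2$. So there is a constant
$\gamma_1$ such that $T(\gamma)\ge T(0)+H^{-2}$ for all $\gamma\ge\gamma_1$ and large
$H$. On bounded intervals, $H^2[T(\gamma)-T(0)]$ converges uniformly to
\be
\frac\gamma2\left[m_0-\frac{c^2\lambda}{\lambda+2\gamma}\right].
\label{limit}
\ee
This function is strictly convex, and its minimum lies at
$(\lambda+2\gamma)^2=c^2\lambda^2/m_0$. This proves (ii) and (\ref{res}).

\section{Derivation of the resonance curve}

The resonance is of order $H^{-2}$. Identity (\ref{exact}) writes it as a pairing of
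two quantities that need to be known only to order $H^{-1}$. We first bound them near
the boundaries and then compute them in the interior.

Fix exponents $a-1<\theta_0<\theta<1$ and put
\be
\ell=H^{-1/\theta_0},\qquad r=r(x)=1+\ell-x,\qquad s=\gamma/H .
\ee
Then $H\ell^\theta\to0$ and $\ell^{1-a}/H\to0$. In this section $H$ is large, and the
constants do not depend on $H$, $\gamma$ or the initial state. Every $o(1)$ is uniform
in $\gamma\ge0$ and in initial positions from a compact subset of $[0,1)$.

\emph{Bounds near the boundaries.} We claim that
\be
H\,G_{x_0,i}\!\left[x^\theta r^{-1-\theta}\right]
+\ell^{-\theta}\,\PP_{x_0,i}\big(x(\tau)\le1+\ell\big)\le C\,r(x_0)^{-\theta}.
\label{apriori}
\ee
We apply (\ref{dynkin}) to two functions that do not depend on $\eta$. The first is
$(x^+)^{1+\theta}$, continued smoothly to a bounded function beyond $x=1$. Its image
under $\cL$ is bounded on $[0,1]$, so $HG[x^\theta]\le C$.

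The second is $f=\chi(x)(\ell^2+r^2)^{-\theta/2}$, where $\chi$ is smooth and
nondecreasing, $\chi=0$ for $x\le1/4$ and $\chi=1$ for $x\ge1/2$. On $[0,1]$ we have
$r\ge\ell$ and $f'\ge0$, and on $[1/2,1]$ we have $f'\ge r^{-1-\theta}/C$. Also
\be
|\cL f|\le Cr^{-\theta-a}\le C\ell^{1-a}r^{-1-\theta}\qquad\text{on }[0,1].
\label{Lf}
\ee
For the jumps $|z|\le r/2$ this follows from $|f''(x+z)|\le Cr^{-2-\theta}$. For longer
jumps the terms containing $f(x)$ and $f'(x)$ are bounded directly, as is the drift
term. The term containing $f(x+z)$ is at most
$C+C\int_{|z|>r/2}|r-z|^{-\theta}|z|^{-1-a}dz\le Cr^{-\theta-a}$, because $\theta<1$.

Since $\ell^{1-a}=o(H)$, it follows that
$\cA f\le C-C^{-1}Hr^{-1-\theta}\mathbf 1_{x\ge1/2}$. Finally $f\ge0$ everywhere,
$f\ge(2\ell)^{-\theta}$ on $[1,1+\ell]$, and $f(x_0)\le r(x_0)^{-\theta}$. Dynkin's
formula and the first bound now give (\ref{apriori}).

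One consequence is that the ends of the interval can be cut off. If
$|h|\le Cxr^{-a}$, then (\ref{apriori}) gives
\be
H\,G_{x_0,i}\left[|h|\mathbf 1_{x\notin[\delta,1-\delta]}\right]
\le C\,r(x_0)^{-\theta}\left[\delta^{1-\theta}+(\delta+\ell)^{1+\theta-a}\right].
\label{cut}
\ee

Next, (\ref{jump}) gives
$\PP(x(\tau)>1+\ell)=G[N(r)]=N(1+\ell)T_i+\lambda G[h_\ell]$, where
\be
h_\ell=\frac{N(r)-N(1+\ell)}{\lambda},\qquad 0\le h_\ell\le Cxr^{-a}.
\ee
Note that $h_\ell\to\tw$ locally uniformly on $[0,1)$. Using
$N(1+\ell)=\lambda+O(\ell)$ and (\ref{apriori}), we get
\be
H\left[\lambda^{-1}-T_i(x_0;\gamma)\right]
=HG_{x_0,i}[h_\ell]+O\!\left(H\ell^\theta r(x_0)^{-\theta}\right).
\label{rate}
\ee
In particular $H|d_\gamma|\le Cr^{-\theta}$. For $x_0\le1/2$, the duality (\ref{dual})
and the bound (\ref{apriori}) for the mirror system give
\[
0\le T_i(0;\gamma)-T_i(x_0;\gamma)\le\sum_jG^*_{0,j}[\mathbf 1_{x>1-x_0}]
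\le C(x_0+\ell)^{1+\theta}/H .
\]
Combining the two estimates,
\be
H\,|d_\gamma(x)-d_\gamma(0)|\le Cxr^{-\theta}+C\ell\qquad\text{on }[0,1].
\label{dbound}
\ee

\emph{Occupation of the interior.} Let $h$ be smooth with compact support in $(0,1)$,
and let $\varphi_\pm$ solve
\be
b_\pm\varphi_\pm'=h+s(\varphi_\mp-\varphi_\pm),\qquad\varphi_\pm(0)=0 .
\label{transport}
\ee
We claim that
\be
HG_{x_0,i}[h]=\varphi_i(x_0)+\sum_{j=\pm}p_{ij}\int_0^1\varphi_j'\,w\,dx+o(1),
\qquad p_{ij}=\frac12\left(1+\frac{ij\,\lambda}{\lambda+2\gamma}\right).
\label{occ}
\ee

We first check that $\varphi_\pm$ are regular uniformly in $s$. The difference
$\kappa=\varphi_--\varphi_+$ obeys $\kappa'=\Delta h-sS\kappa$. The function
$\xi=\Delta h/S-s\kappa$ obeys $\xi'=(\Delta h/S)'-sS\xi$ with $\xi(0)=0$, so
$s|\xi|\le C$. Hence $(s\kappa)'=sS\xi$ is bounded, and
$\varphi_\pm'=(h\pm s\kappa)/b_\pm$ are Lipschitz uniformly in $s$. They also vanish
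near $0$. Extend $\varphi_\pm$ to functions supported in $[0,2]$ with uniformly
Lipschitz derivatives.

On $[0,1]$ we have $\cA\varphi=\cL\varphi-Hh$. Apply (\ref{dynkin}), evaluate the exit
term on $\{x(\tau)>1+\ell\}$ by (\ref{jump}), and discard the rest by (\ref{apriori}).
The result is
\[
HG[h]=\varphi_i(x_0)+G[\Phi]+o(1),\qquad
\Phi_j(x)=\cL\varphi_j(x)-\int_{z>r}\varphi_j(x+z)\,n(z)\,dz .
\]
The integrands of $\cL\varphi_j$ at $x$ and at $0$ differ by at most
$C\min(z^2,x|z|)$ for $|z|\le1$, and by at most $Cx$ otherwise. Therefore
$|\Phi_j(x)-\Phi_j(0)|\le Cx^{2-a}+Ch_\ell(x)$. The total mass of $G$ is at most
$1/\lambda$, and both $G[x^\theta]$ and $G[h_\ell]$ tend to zero. It follows that
\[
G[\Phi]=\sum_jt_j\Phi_j(0)+o(1),\qquad t_j=G[\mathbf 1_{\eta=j}],\qquad
\Phi_j(0)=\int_0^{1+\ell}\varphi_j\,n\,dz=\lambda\int_0^1\varphi_j'\,w\,dx+o(1).
\]

It remains to find $t_j$. Equation (\ref{jump}) gives in the same way
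$\PP(\eta(\tau)=j)=\lambda t_j+o(1)$, so $\lambda(t_++t_-)=1+o(1)$. Dynkin's formula
for $f_j=j$ then reads $(\lambda+2\gamma)(t_+-t_-)=i+o(1)$. Thus
$\lambda t_j=p_{ij}+o(1)$, which proves (\ref{occ}).

Equation (\ref{occ}) remains true with $h_\ell$ on the left and $h=\tw$ in
(\ref{transport}). To see this, approximate both by smooth functions of compact
support. On the left the error is controlled by (\ref{apriori}) and (\ref{cut}). On the
right, $|\kappa|'\le|\Delta h|-sS|\kappa|$ implies $|\varphi_j(x)|\le C\int_0^x|h|$.
Hence $|\int\varphi_j'w|=\lambda^{-1}|\int_0^1\varphi_jn|\le C\int|h|w$, uniformly in
$s$. Since $w\tw$ is integrable, the error on the right is also uniformly small.

\emph{Expansion of the MFPT.} For $h=\tw$ we have $\kappa=k_s$ and
$\varphi_+'+\varphi_-'=S\tw-s\Delta k_s$. Insert (\ref{occ}) in (\ref{rate}). The
average over $i$ at $x_0=0$ gives
\be
H\left[\lambda^{-1}-T(\gamma)\right]=\frac12\int_0^1S\,w\,\tw\,dx-\frac s2\,m(s)+o(1).
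\label{first}
\ee
The difference between $i=-$ and $i=+$ gives
\be
Hd_\gamma(x_0)=k_s(x_0)+\frac{c\lambda}{\lambda+2\gamma}+o(1).
\label{dlim}
\ee
Here we used $\int k_s'w=c+O(s)$ and $s/(\lambda+2\gamma)\le1/(2H)$.

At $\gamma=0$, Eq.~(\ref{dlim}) shows that $H\nu[1]=Hd_0(0)\to c$. Also at $\gamma=0$,
Eq.~(\ref{occ}) shows that $H\rho_\pm[h]\to\int hw/b_\pm$, so that
$H\nu[h]\to-\int\Delta wh$. We apply this to $h=H[d_\gamma-d_\gamma(0)]$. By
(\ref{dbound}), (\ref{cut}) and $H\ell\to0$, the ends of the interval can be cut off.
On $[\delta,1-\delta]$ the measures $H\rho_\pm$ have bounded mass, $h=k_s+o(1)$, and
the functions $k_s$ are uniformly Lipschitz. Hence $H\nu[h]=-m(s)+o(1)$ uniformly in
$\gamma$. Writing $\nu[d_\gamma]=d_\gamma(0)\nu[1]+\nu[h]/H$, we obtain
\be
H^2\nu[d_\gamma]=\frac{c^2\lambda}{\lambda+2\gamma}-m(s)+o(1).
\label{second}
\ee

For $s\le1$, Eqs.~(\ref{exact}), (\ref{second}) and (\ref{mlow}) give (\ref{main}). For
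$s\ge1$, subtract (\ref{first}) from its value at $\gamma=0$. This gives
$T(\gamma)-T(0)=[sm(s)+o(1)]/(2H)$. Here $sm(s)\ge\kappa_0/2$, and the $c^2$ term of
(\ref{main}) contributes only $O(H^{-2})$. So (\ref{main}) holds in this range too, and
the derivation is complete.

\section{Critical stability index}

For stable noise $w=x^{-\alpha}-1$, so the criterion does not depend on $\beta>-1$,
$\sigma$ or $\mu$. We draw three conclusions for high barriers.

\emph{If $\alpha\ge1$, RA occurs whenever one barrier is everywhere at least as steep
as the other. For each $\alpha<1$ there is such a pair without RA.}
Put $P=w\tw$. For $\alpha\ge1$ we have $w\ge(1-x)/x$, so $P\ge1$. Since $w$ decreases
and $\tw$ increases, for $y<x$
\[
w(x)\tw(y)\le\sqrt{P(x)P(y)}\le P(x)P(y).
\]
If $\Delta$ has one sign, integration against $\Delta(x)\Delta(y)$ over $y<x$ gives
$m_0\le c^2/2$. For $\alpha<1$, $P(x)\to0$ as $x\to0$. Take for $\Delta$ a nonnegative
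bump at a point $x_1$ with $P(x_1)<1/2$. As the bump narrows,
$c^2/m_0\to2P(x_1)<1$.

\emph{If $\alpha\le3/8$, no pair of shapes gives RA.}
Integration by parts gives $c=\int wk_0'=\int|w'|k_0$. Since $-R'\ge|w'|/\tw$,
Eq.~(\ref{mpos}) gives $2m_0\ge\int|w'|k_0^2/\tw$. By the Cauchy--Schwarz inequality,
\be
\frac{c^2}{m_0}\le2\int_0^1|w'|\,\tw\,dx
=2\left[1-\frac{\Gamma(1-\alpha)^2}{\Gamma(1-2\alpha)}\right].
\ee
The integrand increases with $\alpha$, and at $\alpha=3/8$ the right side is
$0.86\ldots<1$.

\emph{For linear barriers there is a number $\alpha_c\in(0.54,0.55)$ such that RA
occurs for $\alpha_c<\alpha<2$ and is absent for $\alpha<\alpha_c$.}
Now $\Delta$ is constant, $c=\Delta\,\hat c$ and $m_0=\Delta^2\hat m$, where
\be
\hat c=\int_0^1w\tw\,dx,\qquad
\hat m=\iint_{x+y>1}w(x)w(y)\,dx\,dy=\int_0^1wk\,dx,\qquad k(x)=\int_0^x\tw\,dy .
\ee
The heights therefore drop out of the criterion. We already know that
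$\hat c^2>\hat m$ for $\alpha\ge1$. We show that $\hat c^2/\hat m$ is strictly
increasing on $0<\alpha\le1$.

Put $t=-\ln x$ and $\psi=\alpha t/(1-e^{-\alpha t})$. Then
$\alpha\,\partial_\alpha w=-xtw'=\psi w$ and $1<\psi\le1+\alpha t$. Let
$\langle\cdot\rangle$ be the average with density $wk/\hat m$. By the symmetry of the
two integrals,
\be
\alpha\,\partial_\alpha\ln\hat c>2,\qquad
\alpha\,\partial_\alpha\ln\hat m=2\langle\psi\rangle\le2+2\alpha\langle t\rangle .
\label{logder}
\ee
The function $\tw$ is convex and vanishes at $0$, so $xk'\ge2k$. Hence
\[
(xtwk)'=(t-1-\psi)\,wk+tw\,xk'\ge\left[(3-\alpha)t-2\right]wk .
\]
The product $xtwk$ vanishes at both ends, so $\langle t\rangle\le2/(3-\alpha)\le1$.
With (\ref{logder}) this gives $\partial_\alpha\ln(\hat c^2/\hat m)>0$.

For $\alpha<1$ the integrals reduce to beta functions,
\be
\hat c=\frac{\Gamma(1-\alpha)^2}{\Gamma(2-2\alpha)}-\frac{1+\alpha}{1-\alpha},\qquad
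\hat m=\frac{\alpha^2}{(1-\alpha)^2}-\frac{\Gamma(1-\alpha)^2}{\Gamma(3-2\alpha)}
+\frac2{(1-\alpha)(2-\alpha)}-\frac12 .
\label{closed}
\ee
At $\alpha=1/2$ they give $\hat c^2=(\pi-3)^2=0.0200\ldots$ and
$\hat m=19/6-\pi=0.0250\ldots$. So the equation $\hat c^2=\hat m$ has exactly one root
$\alpha_c$, and it lies in $(1/2,1)$. Tabulated values of $\Gamma$ give
$(\hat c^2,\hat m)\approx(0.02961,0.03007)$ at $\alpha=0.54$ and $(0.03253,0.03141)$ at
$\alpha=0.55$, which locates the root.

The two noises of Ref.~\cite{dgn} thus lie on opposite sides of the threshold.
L\'evy--Smirnoff noise is just below it. For Cauchy noise $\lambda=\sigma/\pi$,
$\hat c=1$ and $\hat m=\pi^2/6-3/2$, and (\ref{res}) becomes
\be
\gamma_{\rm res}\approx0.259\,\sigma,\qquad
\frac{T(0)-T(\gamma_{\rm res})}{T(0)}\approx
0.0097\left(\frac\sigma{H_-}-\frac\sigma{H_+}\right)^2 .
\label{cauchyres}
\ee

\section{Physical interpretation}

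In front of a high barrier the particle waits at the wall for a jump longer than the
barrier width. A shorter jump leaves it on the slope, and it slides back in a time of
order $1/H$. During the slide a second short jump may complete the escape. This
two-jump channel makes the two frozen escape rates differ by about $\lambda^2c/H$.

A rate equation for switching between two states with these escape rates, as used for
Gaussian noise \cite{bier}, reproduces the negative term of (\ref{limit}). On its own
it would predict an initial decrease of the MFPT whenever $c\ne0$. It misses the flips
that occur during a slide. For linear barriers these flips shorten the slide on
average, which weakens the two-jump channel and gives the positive term.

With Gaussian noise the frozen rates differ by an Arrhenius factor, and the first
effect dominates at slow switching. With L\'evy noise both effects are of order
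$H^{-2}$, and the shape of the jump distribution decides which is larger.

The same scaling indicates why the minimum is hard to see in simulations. Taken as a
rough guide at $(H_+,H_-)=(8,4)$ and $\sigma=1$, Eq.~(\ref{cauchyres}) gives a relative
depth of order $10^{-4}$. An average over $10^3$ trajectories has a relative error of a
few percent.

\section{Cauchy and L\'evy--Smirnoff noises}

We now take linear barriers and make no assumption on their height or on the noise
intensity. Write $H_\pm=\bar H\pm g$ with $g>0$. We prove the following.
\emph{Cauchy noise produces RA for every $\sigma>0$ and all real $H_+>H_-$.
L\'evy--Smirnoff noise produces RA for every $\sigma>0$ when $H_+>0$ and $H_-=0$.}

In both cases we use the familiar averaging limit \cite{doering,dgn}. As
$\gamma\to\infty$, $T(\gamma)$ tends to the static MFPT at slope $\bar H$, and the
occupation measure of $x$ tends weakly to the static one. Indeed, $\int_0^t\eta\to0$ in
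probability, locally uniformly in $t$, and reflection is a Lipschitz map of the driving
path. The static passage time increases with the position of the absorbing boundary.
By scaling and the formulas below, its mean is continuous in that position. So $\tau$
converges in probability, and the exponential bound on $\tau$ gives convergence of the
means.

\emph{Cauchy noise, frozen barrier.} Rescale time so that $\sigma=1$. Then
$n(z)=1/(\pi z^2)$ and $\cL f(x)=\pi^{-1}\,{\rm p.v.}\!\int f'(y)(y-x)^{-1}dy$. For a
slope $H$ put $q=\frac12+\frac1\pi\arctan H$, so that $H=-\cot\pi q$. Define
\be
U(x)=\sin\pi q\int_x^1\left(\frac y{1-y}\right)^qdy,\qquad0\le x\le1,
\ee
and extend $U$ continuously by constants. The substitution $t=y/(1-y)$ and Euler's
integrals give
\[
\frac1\pi\,{\rm p.v.}\!\int_0^1\left(\frac y{1-y}\right)^q\frac{dy}{y-x}
=\frac1{\sin\pi q}-\cot\pi q\left(\frac x{1-x}\right)^q .
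\]
Hence $\cL U-HU'=-1$ on $[0,1)$. Apply (\ref{dynkin}) to
$(1+\epsilon)U(x/(1+\epsilon))$ and let $\epsilon\to0$. This shows that $U$ is the
static MFPT. By (\ref{dual}) the static occupation density and its mass are
\be
\rho_q(x)=\sin\pi q\left(\frac{1-x}x\right)^q,\qquad U(0)=\pi q=\frac\pi2+\arctan H .
\label{rhoq}
\ee
For $H=0$ this is a case of the formula of Kyprianou and Watson \cite{kw}.

The derivative of $\arctan(\bar H+g)+\arctan(\bar H-g)$ with respect to $g$ has the
sign of $-\bar H$. So $T(\infty)-T(0)$ has the sign of $\bar H$. It is therefore enough
to show that $T'(0)<0$ when $\bar H\ge0$, and that $T(\gamma)<T(\infty)$ for large
$\gamma$ when $\bar H<0$.

\emph{Cauchy noise, $\bar H\ge0$.} Here $q_+>q_-$ and $q_++q_-\ge1$, so
$\sin\pi q_+\le\sin\pi q_-$. By (\ref{rhoq}) the density $\nu$ is nonpositive on
$[1/2,1]$. Its total mass is $M=\pi(q_+-q_-)$. With $e^u=(1-x)/x$,
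\[
-\partial_q\rho_q=-(\pi\cos\pi q+u\sin\pi q)\,e^{qu}.
\]
For $u\ge0$ this is at most $\pi e^u$. For $u<0$ it is at most
$\pi(1+q|u|)e^{-q|u|}<\pi$. Integrating over $q$, the negative part of $\nu$ satisfies
\[
\nu^-(x)\le M\omega(x),\qquad\omega(x)=\max\{1,(1-x)/x\},
\]
with strict inequality for $x>1/2$. If $x+y>1$, at least one of $\nu(x)$ and $\nu(y)$
is nonpositive, so $\nu(x)\nu(y)\le\nu^-(x)\nu^-(y)$. Moreover
\[
\iint_{x+y>1}\omega(x)\omega(y)\,dx\,dy=\frac14+2\int_0^{1/2}(1-x)\,dx=1 .
\]
Therefore $Q=M^2-\iint_{x+y>1}\nu(x)\nu(y)\,dx\,dy>0$, and $T'(0)<0$ by (\ref{slope}).

\emph{Cauchy noise, $\bar H<0$.} We use a perturbed test function \cite{kushner} on a
slightly enlarged interval. Let $U$ and $q$ belong to the slope $\bar H$, let
$\epsilon=3g/\gamma\le1$, and put
\be
Y(x)=(1+2\epsilon)\,U\!\left(\frac{x+\epsilon}{1+2\epsilon}\right),\qquad
f_\pm=Y\mp\frac g{2\gamma}Y'=Y\pm\frac\epsilon6|Y'| .
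\ee
On $(-\epsilon,1+\epsilon)$ the function $Y$ is smooth, decreasing and concave. There
$\cL Y-\bar HY'=-1$, and differentiation gives $\cL Y'-\bar HY''=0$. It follows that
\be
\cA f=-1-\frac{g^2}{2\gamma}|Y''|\qquad\text{on }[0,1].
\label{Af}
\ee
The singularity of $Y'$ at $1+\epsilon$ is integrable, so It\^o's formula still applies
up to $\tau$. We must check the signs of the wall term and the exit term.

At the wall, write $x=-\epsilon t$ with $0\le t\le1$. Then
\[
1\ge\frac{|Y'(x)|}{|Y'(0)|}
=\left[\frac{(1-t)(1+\epsilon)}{1+\epsilon+\epsilon t}\right]^q\ge(1-t)^2 .
\]
So $Y(x)-Y(0)\ge\epsilon t|Y'(0)|/3$ and $|Y'(x)-Y'(0)|\le2t|Y'(0)|$. Since $f_\pm$ are
constant below $-\epsilon$, we get $f_\pm(x)\ge f_\pm(0)$ for all $x<0$. Reflection can
therefore only lower $f$, and (\ref{dynkin}) holds with ``$\le$'' in place of equality.

At the exit, $f_+\ge0$ everywhere, and $f_-(1)>0$ by concavity. Write $x=1+\epsilon t$
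with $0\le t\le1$. Concavity gives $Y(x)\ge(1-t)Y(1)$, so
\[
\int_1^xf_-\,dy=\int_1^xY\,dy-\frac\epsilon6\left[Y(1)-Y(x)\right]
\ge\epsilon t\,Y(1)\left(\frac12-\frac16\right)\ge0 .
\]
Beyond $1+\epsilon$ we have $f_-=0$. Since $n$ decreases on $(0,\infty)$, integration
by parts shows that the inner integral in (\ref{jump}) is nonnegative. Thus
$\EE f_{\eta(\tau)}(x(\tau))\ge0$.

Average over the initial state, and use (\ref{Af}) and $Y(0)\le(1+2\epsilon)T(\infty)$.
With $\bar G=(G_{0,+}+G_{0,-})/2$ this gives
\be
\gamma\left[T(\gamma)-T(\infty)\right]\le6g\,T(\infty)-\frac{g^2}2\,\bar G\big[|Y''|\big].
\ee
As $\gamma\to\infty$, $\bar G\to\rho_q$ weakly and $Y''\to U''$ locally uniformly on
$(0,1)$. Hence
\[
\liminf_{\gamma\to\infty}\bar G\big[|Y''|\big]\ge\int_0^1\rho_q|U''|\,dx
=q\sin^2\!\pi q\int_0^1\frac{dx}{x(1-x)}=\infty .
\]
So $T(\gamma)<T(\infty)$ for large $\gamma$, which completes the Cauchy case.

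\emph{L\'evy--Smirnoff noise.} This is the increasing process with
$\EE e^{-pL(t)}=e^{-t\sqrt{2\sigma p}}$. Rescale time so that $2\sigma=1$. At slope $0$
the wall plays no role. The occupation measure is the restriction to $[0,1]$ of
$(\pi x)^{-1/2}dx$, whose Laplace transform is $p^{-1/2}$.

At a slope $H>0$, $x(t)$ is the distance of the spectrally negative process $Ht-L(t)$
from its running maximum. Pistorius \cite{pistorius} showed that the occupation measure
of such a distance, started at $0$ and absorbed above $1$, is
\be
\frac{W(1)}{W'(1)}\left[W(0)\,\delta_0(dx)+W'(x)\,dx\right]-W(x)\,dx .
\label{pist}
\ee
The scale function $W$ is defined here by
$\int_0^\infty e^{-px}W\,dx=1/(Hp-\sqrt p)$ for large $p$. With $z=1/H$,
\be
W(x)=zE(z\sqrt x),\qquad E(z)=\sum_{j\ge0}\frac{z^j}{\Gamma(1+j/2)},\qquad
E'=2zE+\frac2{\sqrt\pi}.
\ee

Take $H_+=H$ and $H_-=0$, and extend both occupation measures to $[0,\infty)$ by the
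same formulas. This changes neither $Q$ nor the mass of $[0,1]$. The Laplace transform
of $\nu$ is then
\be
\frac1D\left[\sqrt\pi E-\frac1{\sqrt p-z}\right],\qquad D=1+\sqrt\pi\,zE,\qquad E=E(z).
\ee
At $x=1$ the inverse transform of $1/[p(\sqrt p-z)]$ is
$J(z)=\sum_jz^j/\Gamma((j+3)/2)=(E-1)/z$. That of $1/[p(\sqrt p-z)^2]$ is $J'(z)$.
Writing $M(H)=\nu([0,1])$, we find
\be
M(H)=\frac{\sqrt\pi E-J}D,\qquad Q=\frac{\sqrt\pi E\,(\sqrt\pi E-2J)+J'}{D^2}.
\ee

Comparison of coefficients gives $J'\ge E$. In the series of $\sqrt\pi E-2J$ the
constant term is $(\pi-4)/\sqrt\pi$ and the linear term vanishes. All later
coefficients are positive, because $\Gamma((j+3)/2)/\Gamma(1+j/2)$ increases with $j$.
Hence
\be
Q\ge\frac{(\pi-3)E}{D^2}>0,
\ee
and $T'(0)<0$ by (\ref{slope}).

Finally $T(\infty)-T(0)=M(H/2)-M(H)/2$, and
\[
\frac{M(H)}H=1-\frac1{1/E+\sqrt\pi z}.
\]
From $E\ge1+2z/\sqrt\pi$ we get $\sqrt\pi E^2\ge(\sqrt\pi+2z)E>E'$. So
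$1/E+\sqrt\pi z$ increases with $z$, and $M(H)/H$ decreases with $H$. Thus
$T(\infty)>T(0)$. Together with $T'(0)<0$ this proves (\ref{ra}).

\section{Summary}

We have derived the dependence of the MFPT on the switching rate for high fluctuating
barriers in a L\'evy bath. The result, Eq.~(\ref{main}), holds uniformly in the rate.
RA occurs when $c^2>m_0$ and is absent when $c^2<m_0$. In contrast to the Gaussian
case, the resonant rate tends to a constant as the barriers grow, and the depth of the
minimum decays as $H^{-2}$.

For stable noise and linear barriers the two regimes are separated by one index,
$\alpha_c\approx0.54$. For $\alpha\ge1$ every pair of shapes ordered by steepness
resonates, and for $\alpha\le3/8$ no pair does. In particular, the disappearance and
reappearance of RA reported for two barriers and skewed noise \cite{dgn2} does not
persist in the high-barrier limit.

The exact results revise the conclusion of Ref.~\cite{dgn} that a well is needed. At
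every noise intensity, RA is present for Cauchy noise at $(8,0)$ and $(8,4)$, and for
L\'evy--Smirnoff noise at $(8,0)$. The remaining case is L\'evy--Smirnoff noise with
two barriers. There we confirm the absence of RA for sufficiently high barriers, since
$1/2<\alpha_c$.

We have not estimated how high the barriers must be, so this last statement is not a
proof for the particular values $(8,4)$. The borderline $c^2=m_0$ also remains open.
For noises with downward jumps, our results refer to the reflection rule of Section II.

\end{document}
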